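\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}
\title{Failure of censoring for the ferromagnetic Potts model,\\ and other monotonicity problems under Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ferromagnetic $q$-state Potts model without external field on a finite graph, evolving under heat-bath Glauber dynamics. We show that the Peres--Winkler censoring inequality fails for every $q\ge3$ and at every temperature, and by the largest possible amount. Starting from a constant configuration, extra updates can raise the total variation distance to equilibrium from below $\epsilon$ to above $1-\epsilon$. For the Ising model we show that increasing one coupling can decrease the distance $\bar d(t)$ and the mixing time $\tmix(1/3)$, which answers a question of Levin, Peres and Wilmer. We also disprove the conjecture of Peres that the two constant configurations are the pair of initial states hardest to couple. All the counterexamples come from the analysis of a low-temperature energy landscape. In the positive direction, we prove Peres' conjecture on the monotonicity of the relaxation time for all trees.
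\end{abstract}

\tableofcontents

\section{Introduction}
In a ferromagnet neighboring spins tend to agree, and a system prepared in an ordered state remembers that state for a long time. It is natural to expect that the memory is shortened by updating the spins more often, is prolonged by strengthening the interaction, and is longest when all the initial spins are equal. These expectations lead to three problems, which go back to Peres.

The first is the problem of \textit{censoring}. For the Ising model started from a constant configuration, deleting updates never brings the system closer to equilibrium \cite{PW}. Does the same hold for the ferromagnetic Potts model \cite{Hol,PW}? The second is \textit{monotonicity in the couplings}. Peres conjectured that the relaxation time of the Ising model increases with each coupling \cite{Nacu}, and in \cite[Open problems, Question 2]{LPW} the same is asked for the worst-case distance $\bar d(t)$ at each fixed time. The third concerns the \textit{extremal initial states}. Peres conjectured that, for the Ising model, $\bar d(t)$ is attained by the all-plus and all-minus configurations \cite[Conjecture 2.2]{Simons}.

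Our main result is a negative answer to the first problem, for every $q\ge3$ and every temperature, on planar graphs with unit couplings. We also give negative answers to the question on $\bar d(t)$ and to the third problem. We prove the conjecture on the relaxation time for every edge that lies on no cycle, and hence for all trees. We do not settle that conjecture for general graphs.

We now describe the strategy, which takes its low-temperature viewpoint from the study of Potts metastability by Bet, Gallo and Nardi \cite{BGN}. At low temperature they reduce questions on the dynamics to comparisons of energies. They classify the stable local patterns, called tiles. They bound the cost of a transition from above by a reference path and from below by counting, and they show that all other wells are shallow. We use comparisons of energies to design landscapes in which monotonicity fails.

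For the Potts model the decisive fact has an analogue in their list of stable tiles: a spin can withstand neighbors of different colors and yet give way when these neighbors share a color. We attach two tiles with this property to one spin that hesitates between two colors. Whichever color it takes, one tile gives way and the other does not. This produces a negative correlation, and we tune the energies so that it dominates all the positive ones. We then amplify the effect by placing copies in series and in parallel. For the Ising model we use two other features of the landscape. At a fixed time the cost of a path is its total ascent, and a stronger coupling can reduce the ascent by filling a valley. On the tunneling time scale, a stronger coupling can reduce the head start that the constant configuration has over a typical one.

\paragraph{State of art} The censoring inequality for monotone systems is due to Peres and Winkler \cite{PW}; see \cite{FK} for an extension. Holroyd \cite{Hol} gave counterexamples for proper colorings and for lazy transpositions, and left the ferromagnetic Potts model open. The relaxation time was shown to be monotone in each coupling on cycles and paths by Nacu \cite{Nacu}, and in the temperature on the complete graph by Kargin \cite{Kar}. For regular trees, monotonicity in the temperature is among the problems listed in \cite[Section 6]{BKMP}. The earlier result closest to our Ising counterexamples is that of Shirai \cite{Shi}, who showed that the expectation of one spin at a fixed time, starting from all plus, need not increase with the couplings. The conjecture on extremal states was known to fail for some other monotone systems \cite{Simons}. We know of no earlier solution to the problems settled here.

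We also borrow four standard tools: the Freidlin--Wentzell cost of a path \cite{FW}, the invariance of linear functions under the one-dimensional dynamics \cite{Gla,Nacu}, the perturbation argument of \cite{HS}, and the description of a tree edge as a noisy channel \cite{EKPS}.

\paragraph{Outline} Section \ref{model} defines the model and Section \ref{defs} collects the notation. The main results are stated in Section \ref{main}. Section \ref{potts} analyzes the Potts landscape and proves the result on censoring. Section \ref{ising} treats the Ising counterexamples and Section \ref{relax} the relaxation time. An asymptotic expansion is carried out in the Appendix.

\section{Model description}\label{model}
Let $G=(V,E)$ be a finite simple graph with couplings $J_e>0$, $e\in E$. We call $G$ \textit{unweighted} if $J\equiv1$. For $q\ge2$ the state space is $\mathcal X:=\{1,\dots,q\}^V$, and $\mathbf 1,\dots,\mathbf q$ denote the constant configurations. The energy and the Gibbs measure at inverse temperature $\beta>0$ are
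\begin{equation}
H(\sigma):=\sum_{vw\in E}J_{vw}\ind{\sigma(v)\ne\sigma(w)},\qquad \mu(\sigma):=\frac{e^{-\beta H(\sigma)}}{\sum_\eta e^{-\beta H(\eta)}}.
\end{equation}
For $q=2$ this is the Ising model. When convenient we then write the spins as $\sigma_v=\pm1$, so that $\mu(\sigma)\propto\exp(\sum K_{vw}\sigma_v\sigma_w)$ with $K_e:=\beta J_e/2$.

For $B\subseteq V$, the kernel $P_B$ resamples the spins in $B$ from $\mu$ conditioned on the other spins. We write $P_v:=P_{\{v\}}$. The discrete-time \textit{Glauber dynamics} has kernel $P:=|V|^{-1}\sum_vP_v$. The continuous-time dynamics has generator $L:=\sum_v(P_v-I)$. We denote by $Q_t$ the transition kernel at time $t$, which is $P^t$ in the first case and $e^{tL}$ in the second. Note that $e^{tL}$ is the average of $P^n$ over a Poisson number $n$ of steps with mean $|V|t$.

\section{Definitions and notations}\label{defs}
\subsection{Model-independent definitions and notations}
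\begin{itemize}
\item[-] A \textit{schedule} is a finite sequence $s=(v_1,\dots,v_n)$ of vertices. We set $\nu_s:=\delta_{\mathbf 1}P_{v_1}\cdots P_{v_n}$.
\item[-] We set $d(t):=\max_\sigma\TV{Q_t(\sigma,\cdot)-\mu}$ and $\bar d(t):=\max_{\sigma,\tau}\TV{Q_t(\sigma,\cdot)-Q_t(\tau,\cdot)}$. The \textit{mixing time} is $\tmix(\epsilon):=\inf\{t:d(t)\le\epsilon\}$.
\item[-] The Dirichlet form of $L$ is
\begin{equation}\label{dirichlet}
\mathcal E(f):=\sum_{v\in V}\min_{g_v}\mu\big((f-g_v)^2\big),
\end{equation}
where $g_v$ ranges over the functions that do not depend on the spin at $v$. The \textit{spectral gap} is the minimum of $\mathcal E(f)/\mathrm{Var}_\mu(f)$ over non-constant $f$. Its inverse is the \textit{relaxation time}.
\item[-] A \textit{path} is a sequence $\omega=(\omega_0,\dots,\omega_n)$ in which consecutive configurations differ at one vertex. Its \textit{ascent} is $U(\omega):=\sum_i[H(\omega_{i+1})-H(\omega_i)]^+$. We denote by $U(\sigma,\eta)$ the least ascent of a path from $\sigma$ to $\eta$. The \textit{meeting cost} of $\sigma$ and $\tau$ is
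\[\Theta(\sigma,\tau):=\min_{\eta\in\mathcal X}\max\{U(\sigma,\eta),U(\tau,\eta)\}.\]
\item[-] A \textit{local minimum} is a configuration whose energy is not lowered by any single flip.
\end{itemize}

\subsection{Model-dependent definitions and notations}
\begin{itemize}
\item[-] For $v\in V$ we set $\varphi_v(\sigma):=q\ind{\sigma(v)=1}-1$. By color symmetry, $\mu(\varphi_v)=0$ and $\mu(\varphi_v^2)=q-1$.
\item[-] The \textit{gadget} is the graph with vertices $o,a,b,x,y,z$ and couplings
\[J_{xa}=J_{xb}=8,\qquad J_{yx}=J_{ya}=J_{zx}=J_{zb}=2,\qquad J_{yo}=J_{zo}=3.\]
We denote its inverse temperature by $\kappa$, and we set $F:=\{o,a,b\}$ and
\begin{equation}\label{gammas}
\gamma:=\frac{\mu(\varphi_y\varphi_z)}{q-1},\qquad
\gamma_F:=\frac{\mu\big(\mu(\varphi_y\mid\sigma_F)\,\mu(\varphi_z\mid\sigma_F)\big)}{q-1}.
\end{equation}
\item[-] A \textit{dimer} is a graph with two vertices and one edge.
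\item[-] The \textit{sun} consists of a cycle $u_1u_2u_3u_4$ with couplings $1$, and of four leaves $p_1,\dots,p_4$ with $J_{u_ip_i}=3$. We denote by $\zeta$ its configuration with spin $1$ at $u_1,p_1,u_2,p_2$ and spin $2$ elsewhere. We denote by $\bar\zeta$ the configuration obtained from $\zeta$ by exchanging the two colors.
\item[-] An edge is a \textit{bridge} if it lies on no cycle.
\end{itemize}

\section{Main results}\label{main}
\subsection{Censoring for the Potts model}
For $q=2$, if $s'$ is a subsequence of the schedule $s$, then $\TV{\nu_s-\mu}\le\TV{\nu_{s'}-\mu}$ by \cite{PW}. The following theorem, proved in Subsection \ref{proofpotts}, shows that nothing of this inequality survives for $q\ge3$.

\begin{theorem}[Failure of censoring]\label{thcens}
Let $q\ge3$, $\beta>0$ and $\epsilon>0$. There exist a connected planar unweighted graph, a schedule $s$ and a subsequence $s'$ of $s$ such that
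\begin{equation}
\TV{\nu_{s'}-\mu}<\epsilon\qquad\text{and}\qquad\TV{\nu_s-\mu}>1-\epsilon.
\end{equation}
If $\beta$ is larger than a constant depending only on $q$, the graph can be chosen with maximum degree at most $20$.
\end{theorem}

\begin{cor}[One extra update]
For every $q\ge3$ and $\beta>0$ there exist an unweighted graph and a schedule such that inserting one more vertex in the schedule strictly increases the distance to $\mu$.
\end{cor}
\noindent\textit{Proof.} Apply Theorem \ref{thcens} with $\epsilon=1/2$ and insert the missing terms of $s$ into $s'$ one at a time. At least one insertion increases the distance. \qed

\subsection{Dependence of the mixing time on the couplings}
The theorems of this subsection and of the next one hold both in discrete and in continuous time. They are proved in Subsection \ref{proofising}.

\begin{theorem}[A stronger coupling can speed up mixing]\label{thmix}
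Let $q=2$ and let $G$ be the path with four vertices. Let $1/(2\sqrt e)<\epsilon<1/2$ and $D>0$. There exist couplings $J,J'$, equal on the two outer edges and with $J'>J$ on the middle edge, such that
\begin{itemize}
\item[(a)] $\tmix^{J'}(\epsilon)<\tmix^{J}(\epsilon)-D$;
\item[(b)] $\bar d_{J'}(t)<2\epsilon<\bar d_J(t)$ for some $t$.
\end{itemize}
\end{theorem}
Since $1/(2\sqrt e)<0.304$, the theorem covers $\epsilon=1/3$. It does not cover the conventional value $\epsilon=1/4$. The next result shows that $\bar d(t)$ also fails to be monotone under the addition of an edge to an unweighted graph.

\begin{theorem}[Addition of an edge]\label{thedge}
Let $q=2$. Let $G$ be the disjoint union of three unweighted dimers, and let $G'$ be obtained by adding an edge between two of them. Fix $t>0$, with $t\ge11$ in discrete time. There exist $c,C>0$ such that for all $\beta$
\begin{equation}
1-\bar d_G(t)\le Ce^{-2\beta}\qquad\text{and}\qquad 1-\bar d_{G'}(t)\ge ce^{-\beta}.
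\end{equation}
In particular $\bar d_{G'}(t)<\bar d_G(t)$ for large $\beta$.
\end{theorem}

\subsection{Extremal initial configurations}
\begin{theorem}[The constant configurations are not extremal]\label{thpair}
Let $q=2$ and fix $t>0$, with $t\ge8$ in discrete time. There exists a ferromagnetic Ising model on a connected graph with ten vertices for which
\begin{equation}\label{pair}
\TV{Q_t(\mathbf 1,\cdot)-Q_t(\mathbf 2,\cdot)}<\bar d(t).
\end{equation}
\end{theorem}
In Theorems \ref{thedge} and \ref{thpair} both of the distances compared are close to $1$.

\subsection{Relaxation time}
The last theorem, proved in Section \ref{relax}, shows that on trees the relaxation time behaves as conjectured, although the mixing time does not.

\begin{theorem}[Monotonicity along bridges]\label{thbridge}
Let $q=2$ and let $e$ be a bridge of a finite graph with arbitrary ferromagnetic couplings. Then the relaxation time is a non-decreasing function of $J_e$.
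\end{theorem}

\begin{cor}[Peres' conjecture for trees]
On every finite tree, the relaxation time of the Ising model is non-decreasing in each coupling, and hence in $\beta$.
\end{cor}
\noindent\textit{Proof.} Every edge of a tree is a bridge. \qed

\section{Energy landscape analysis for the Potts model}\label{potts}
Throughout this section $q\ge3$ is fixed.

\subsection{Tiles and negative correlation in the gadget}
In this subsection $o,a,b,x$ also denote the colors at the corresponding vertices. We set $r:=e^\kappa$ and let $r\to\infty$. The \textit{tile} centered at $y$ consists of $y$ and its neighbors $x,a,o$. Its partition function is
\[Z(x,a,o):=\sum_{k=1}^q r^{\,2\ind{k=x}+2\ind{k=a}+3\ind{k=o}}.\]
Let $p(x,a,o)\in\mathbb R^q$ be the conditional law of the spin at $y$. For the tile centered at $z$ the corresponding quantities are $Z(x,b,o)$ and $p(x,b,o)$.

\begin{lemma}[Stable color of a tile]\label{tiles}
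As $r\to\infty$:
\begin{itemize}
\item[(i)] if $x=a=o$, then $Z\sim r^7$ and $p=\delta_o+O(r^{-7})$;
\item[(ii)] if exactly one of $x,a$ equals $o$, then $Z\sim r^5$ and $p=\delta_o+O(r^{-3})$;
\item[(iii)] if $x=a\ne o$, then $Z\sim r^4$ and $p=\delta_a+O(r^{-1})$;
\item[(iv)] if $x,a,o$ are distinct, then $Z\sim r^3$ and $p=\delta_o+O(r^{-1})$.
\end{itemize}
\end{lemma}
\noindent\textit{Proof.} In the four cases the two largest exponents in $Z$ are $(7,0)$, $(5,2)$, $(4,3)$ and $(3,2)$. The largest is attained only at the indicated color. \qed

\medskip
Thus the center follows $o$ unless its other two neighbors agree on a different color. Case (iv) does not occur in the Ising model.

\begin{proposition}[Negative conditional correlation]\label{negcor}
For all sufficiently large $\kappa$ we have $0<\gamma<\gamma_F\le1$.
\end{proposition}
\noindent\textit{Proof.} As $\kappa\to\infty$ the measure concentrates on the constant configurations, so $\gamma\to1$. The bound $\gamma_F\le1$ follows from the Cauchy--Schwarz inequality. Set
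\[\Xi:=\sum_{k=1}^q\mu\Big(\mathrm{Cov}\big(\ind{\sigma(y)=k},\ind{\sigma(z)=k}\,\big|\,\sigma_F\big)\Big).\]
By color symmetry $(q-1)(\gamma-\gamma_F)=q\,\Xi$, so we have to prove that $\Xi<0$.

Fix the colors $o,a,b$. The conditional law of the color $x$ is $w(x)/W$, where
\[w(x):=r^{\,8\ind{x=a}+8\ind{x=b}}\,Z(x,a,o)\,Z(x,b,o),\qquad W:=\sum_xw(x).\]
The probability of the triple $(o,a,b)$ is $W/\mathcal Z$, with $\mathcal Z:=\sum_{o,a,b}W$. Given also $x$, the spins at $y$ and $z$ are independent. Therefore
\begin{equation}\label{Xi}
\mathcal Z\,\Xi=\sum_{o,a,b}\ \sum_{x<x'}\frac{w(x)w(x')}{W}\,\big\langle p(x,a,o)-p(x',a,o),\ p(x,b,o)-p(x',b,o)\big\rangle .
\end{equation}
The scalar product is bounded, and the factor in front of it is at most $\min\{w(x),w(x')\}$. We distinguish three cases.

\textbf{Case 1.} $\{x,x'\}\ne\{a,b\}$. This includes all the terms with $a=b$. One of $x,x'$ lies outside $\{a,b\}$, and its weight is $O(r^{14})$ by Lemma \ref{tiles}. Hence the term is $O(r^{14})$.

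\textbf{Case 2.} $\{x,x'\}=\{a,b\}$ and $o\in\{a,b\}$. By symmetry we may assume $o=a\neq b$. Then
\[w(b)=r^8Z(b,a,o)Z(b,b,o)\sim r^{8+5+4}.\]
By items (i) and (ii), $p(a,a,o)-p(b,a,o)=O(r^{-3})$. Hence this term is also $O(r^{14})$.

\textbf{Case 3.} $\{x,x'\}=\{a,b\}$ and $o,a,b$ are distinct. By items (iii) and (iv), $w(a)=w(b)\sim r^{8+4+3}$. All other weights are $O(r^{14})$, so $W\sim2r^{15}$. The scalar product tends to
\[\langle\delta_a-\delta_o,\ \delta_o-\delta_b\rangle=-1.\]
Hence the term equals $-(\frac12+o(1))r^{15}$.

There are $q(q-1)(q-2)>0$ terms in Case 3, and they dominate \eqref{Xi}. \qed

\subsection{Transmission of the initial color}
If $\nu$ has density $\psi$ with respect to $\mu$, then $\nu P_{V\setminus A}$ has density $\mu(\psi\mid\sigma_A)$. We call the application of $P_{V\setminus A}$ \textit{holding $A$}. The next lemma computes how much of a bias at $y$ reaches $z$, with and without holding $F$ in between.

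\begin{lemma}\label{transmit}
In the gadget,
\[\mu\big(\varphi_y\mid\sigma(z)\big)=\gamma\,\varphi_z\qquad\text{and}\qquad\mu\big(\mu(\varphi_y\mid\sigma_F)\mid\sigma(z)\big)=\gamma_F\,\varphi_z.\]
\end{lemma}
\noindent\textit{Proof.} Each left-hand side is a function of $\sigma(z)$ with mean zero. It is invariant under the permutations of the colors that fix $1$, so it is a multiple of $\varphi_z$. Multiplying by $\varphi_z$ and integrating gives the coefficients \eqref{gammas}. \qed

\medskip
We now remove the weights by the usual series and parallel replacement.

\begin{lemma}\label{unweighted}
For every $\beta>0$ there exists a planar unweighted graph $\Gamma$ that contains six vertices $o,a,b,x,y,z$ with the following property. At inverse temperature $\beta$, the law of their spins is the Gibbs measure of the gadget at some $\kappa$ for which Proposition \ref{negcor} holds.
\end{lemma}
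\noindent\textit{Proof.} Replace each edge $e$ of the gadget, which is planar, by $mJ_e$ disjoint paths of length two. Summing over the middle spin of one path gives the weight $e^{2\beta}+q-1$ if its endpoints agree, and $2e^\beta+q-2$ otherwise. Hence the six spins have the Gibbs law of the gadget with
\[\kappa=m\log\frac{e^{2\beta}+q-1}{2e^\beta+q-2}.\]
The logarithm is positive, so it suffices to take $m$ large. For large $\beta$ one can take $m=1$. \qed

\subsection{Censoring: proof of the main result}\label{proofpotts}
\textit{Proof of Theorem \ref{thcens}.} Let $\Gamma$, $\gamma$ and $\gamma_F$ be as in Lemma \ref{unweighted}. The proof has four steps.

\textbf{Step 1: copies in series.} Take copies $\Gamma_1,\dots,\Gamma_k$ of $\Gamma$, and identify the vertex $z$ of $\Gamma_j$ with the vertex $y$ of $\Gamma_{j+1}$. Call $v_{j-1}$ and $v_j$ the vertices $y$ and $z$ of $\Gamma_j$, and call $F_j$ its copy of $F$. A subgraph attached at a single vertex has a partition function that does not depend on the color of that vertex. Hence the marginal law on $\Gamma_j$ is the Gibbs measure of $\Gamma$, and Lemma \ref{transmit} applies in each copy.

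Start from $\mathbf 1$ and hold $\{v_0\}$. The resulting density is $1+\varphi_{v_0}$. Now compare the two sequences of held sets
\begin{equation}\label{two}
\{v_0\},\{v_1\},\dots,\{v_k\}\qquad\text{and}\qquad\{v_0\},F_1,\{v_1\},F_2,\dots,F_k,\{v_k\}.
\end{equation}
The first is a subsequence of the second. By Lemma \ref{transmit} and induction, the final densities are $1+\gamma^k\varphi_{v_k}$ and $1+\gamma_F^k\varphi_{v_k}$, respectively.

\textbf{Step 2: copies in parallel.} Take $N:=\lceil(\gamma\gamma_F)^{-k}\rceil$ disjoint copies of this chain, and perform \eqref{two} in all of them simultaneously. Let $\nu'$ and $\nu$ be the laws produced by the first and the second sequence. Since $\gamma\gamma_F<1$,
\[N\gamma^{2k}\le2(\gamma/\gamma_F)^k\to0\qquad\text{and}\qquad N\gamma_F^{2k}\ge(\gamma_F/\gamma)^k\to\infty\qquad\text{as }k\to\infty.\]
By the Cauchy--Schwarz inequality,
\[4\TV{\nu'-\mu}^2\le\big(1+(q-1)\gamma^{2k}\big)^N-1\to0.\]
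Next, count the chains in which $v_k$ has color $1$. This number is binomial under both $\mu$ and $\nu$, with variance at most $N/4$. The two means differ by $N\gamma_F^k(q-1)/q$, which is much larger than $\sqrt N$. By Chebyshev's inequality, $\TV{\nu-\mu}\to1$. Fix $k$ such that $\TV{\nu'-\mu}<\epsilon$ and $\TV{\nu-\mu}>1-\epsilon$.

\textbf{Step 3: connectedness.} Join the vertex $v_0$ of each chain to the vertex $v_0$ of the next chain by a path of length $\ell$. The new vertices are never held. As $\ell\to\infty$, the marginal law of the old spins converges to the product measure of Step 2. The two distances depend only on this marginal law, and they depend on it continuously. Hence both inequalities persist for large $\ell$. The graph is now connected and it is still planar. If $m=1$ in Lemma \ref{unweighted}, its maximum degree is $20$, attained at the copies of $x$.

\textbf{Step 4: single-site updates.} For fixed spins on a set $A$, a sweep through $V\setminus A$ in a fixed order is a Markov kernel with positive entries, and it preserves the conditional Gibbs measure. Hence $R$ sweeps converge to $P_{V\setminus A}$ as $R\to\infty$. Replace every holding operation by $R$ sweeps. The two sequences become a schedule $s$ and a subsequence $s'$, and both inequalities persist for large $R$. \qed

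\section{Energy landscape analysis for the Ising model}\label{ising}
Throughout this section $q=2$.

\subsection{Meeting cost at a fixed time}
\begin{lemma}\label{ascent}
Fix $G$ and $t>0$. There exist $c,C>0$, independent of $\beta$, such that for all $\sigma,\tau\in\mathcal X$ the quantity $\mathcal O:=1-\TV{Q_t(\sigma,\cdot)-Q_t(\tau,\cdot)}$ satisfies the following.
\begin{itemize}
\item[(a)] $\mathcal O\le Ce^{-\beta\Theta(\sigma,\tau)}$.
\item[(b)] Suppose that two paths, started at $\sigma$ and $\tau$, end at the same configuration. Suppose that each of them visits a local minimum and has ascent at most $u$. In discrete time, suppose also that their lengths are at most $t$. Then $\mathcal O\ge ce^{-\beta u}$.
\end{itemize}
\end{lemma}
\noindent\textit{Proof.} We have $\mathcal O=\sum_\eta\min\{Q_t(\sigma,\eta),Q_t(\tau,\eta)\}$. At a selected vertex, a flip that changes the energy by $\Delta$ occurs with probability $(1+e^{\beta\Delta})^{-1}$. This lies between $\frac12e^{-\beta[\Delta]^+}$ and $e^{-\beta[\Delta]^+}$. Summing over the selected vertices and over the two outcomes of each update gives
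\[P^n(\sigma,\eta)\le2^ne^{-\beta U(\sigma,\eta)}.\]
This proves (a), in continuous time after averaging over the Poisson law.

At a local minimum the chain stays put with probability at least $1/2$. Hence, if a path $\omega:\sigma\to\eta$ visits a local minimum and has length at most $n$, then
\[P^n(\sigma,\eta)\ge(2|V|)^{-n}e^{-\beta U(\omega)}.\]
In continuous time we may assume that the paths have length at most $2|\mathcal X|$, by erasing loops before and after the local minimum. Keeping one term of the Poisson average then proves (b). \qed

\medskip
Note that $U(\sigma,\eta)$ is additive over the connected components of $G$. We now compare two transitions of the sun.

\begin{proposition}[Upper bound by a reference path]\label{sunup}
In the sun there is a path from $\mathbf 1$ to $\mathbf 2$ with length $8$ and ascent $8$.
\end{proposition}
\noindent\textit{Proof.} Flip $p_1,u_1,p_3,u_3,u_2,p_2,u_4,p_4$ in this order. The energy increments are $3,-1,3,-1,1,-3,1,-3$. \qed

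\begin{proposition}[Lower bound by counting]\label{sunlow}
In the sun, $U(\zeta,\bar\zeta)=U(\bar\zeta,\zeta)\ge9$. Moreover, every single flip from $\zeta$ or $\bar\zeta$ raises the energy by $3$.
\end{proposition}
\noindent\textit{Proof.} Flipping a leaf changes the energy by $\pm3$. Flipping $u_i$ changes it by $\pm3+\phi$, where $\phi\in\{0,\pm2\}$ is the contribution of the cycle. In $\zeta$ each $u_i$ agrees with its leaf and with exactly one of its neighbors on the cycle, so $\phi=0$. This gives the second claim.

Since $H(\zeta)=H(\bar\zeta)$, the ascent of a path from $\zeta$ to $\bar\zeta$ is half the sum of the absolute values of its increments. Every vertex flips at least once. The leaves contribute at least $12$ to this sum. The first flip on the cycle has $\phi=0$ and contributes $3$. There are at least three more flips on the cycle, and each contributes at least $1$. The sum is thus at least $18$. The equality of the two costs follows by exchanging the colors. \qed

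\subsection{Tunneling on the path with four vertices}\label{fourpath}
Label the vertices $1,\dots,4$ and let $K_i$ be the coupling between $i$ and $i+1$, in the $\pm1$ notation. Set
\[c_i:=\cosh2K_i,\qquad s_i:=\sinh2K_i,\qquad\theta_i:=\tanh K_i,\qquad w_i:=c_{i-1}+c_i,\]
with $K_0=K_4=0$. We fix $K_2,K_3>0$ and let $K_1\to\infty$, so that the first edge creates two deep wells. The constants in $O(\cdot)$ may depend on $K_2$ and $K_3$.

Since the spins take the values $\pm1$, we have $P_i\sigma_i=(s_{i-1}\sigma_{i-1}+s_i\sigma_{i+1})/w_i$. Thus $L\sigma_i=-\sigma_i+\sum_jM_{ij}\sigma_j$ for an irreducible non-negative matrix $M$. Let $1-\lambda$ be its Perron eigenvalue and $x$ its positive right eigenvector, no longer to be confused with a vertex of the gadget:
\begin{equation}\label{eig}
(1-\lambda)w_ix_i=s_{i-1}x_{i-1}+s_ix_{i+1},\qquad x_1=1.
\end{equation}
Then $f:=\sum_iw_ix_i\sigma_i$ satisfies $Lf=-\lambda f$. In particular $\lambda>0$. We define the \textit{amplitude}
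\[A:=\frac{\max|f|\;\mu(|f|)}{\mu(f^2)}.\]

\begin{lemma}\label{expansion}
There exist $R_1,R_2$, bounded by a constant that depends only on $K_2$, such that
\[\frac1\lambda=c_1+c_3\theta_2^2+R_1+O(c_1^{-1}),\qquad \log A=\frac{c_3\theta_2(1-\theta_2)+R_2}{c_1}+O(c_1^{-2}).\]
\end{lemma}
\noindent\textit{Proof.} This is a direct expansion of \eqref{eig}. See Appendix \ref{app}. \qed

\medskip
The next proposition shows that there are no other deep wells, so that $\lambda$ and $A$ determine the distance to equilibrium. Set $\tilde\lambda:=\lambda$ in continuous time and $\tilde\lambda:=-\log(1-\lambda/4)$ in discrete time.

\begin{proposition}[A single slow mode]\label{onemode}
There exists $g>0$, independent of $K_1$, such that for large $K_1$ and all $t$
\[d(t)=\tfrac12Ae^{-\tilde\lambda t}+O(c_1e^{-gt}),\qquad \bar d(t)=Ae^{-\tilde\lambda t}+O(c_1e^{-gt}).\]
\end{proposition}
\noindent\textit{Proof.} Given $\sigma_1$, the law of $(\sigma_2,\sigma_3,\sigma_4)$ is proportional to a product measure times a factor between $e^{-K_2-K_3}$ and $e^{K_2+K_3}$. A product measure has gap $1$. Both the variance and \eqref{dirichlet} are minima of integrals of squares. Hence the conditional law has gap at least $4g:=e^{-2(K_2+K_3)}$.

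It follows that $\mathcal E(h)\ge4g\,\mu(h^2)$ for every $h$ orthogonal to the two-dimensional space of functions of $\sigma_1$. By the min-max principle, $-L$ has at most two eigenvalues below $4g$. For large $K_1$ these are $0$ and $\lambda$.

The matrix $P=I+L/4$ is an average of projections, so it is positive semidefinite. Moreover $1/\min\mu=O(c_1)$. In both time conventions the spectral decomposition therefore gives
\[Q_t(\sigma,\eta)=\mu(\eta)\Big(1+e^{-\tilde\lambda t}\,\frac{f(\sigma)f(\eta)}{\mu(f^2)}\Big)+O(c_1e^{-gt}).\]
Both claims follow, because $\max f=-\min f$. \qed

\subsection{Ising counterexamples: proof of the main results}\label{proofising}
\textit{Proof of Theorem \ref{thmix}.} Let $\alpha:=\log(1/(2\epsilon))\in(0,1/2)$ and $T:=(\alpha+\log A)/\tilde\lambda$. In continuous time, Lemma \ref{expansion} gives, for large $K_1$,
\begin{equation}\label{T}
T=\alpha c_1+c_3\,\Psi(\theta_2)+R,\qquad\Psi(\theta):=\theta-(1-\alpha)\theta^2,
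\end{equation}
where $|R|$ is bounded by a constant that depends only on $K_2$. In discrete time $1/\tilde\lambda=4/\lambda-1/2+o(1)$, so \eqref{T} holds with $T/4$ in place of $T$.

By Proposition \ref{onemode}, for $t\ge T/2$ both $2d(t)$ and $\bar d(t)$ equal $2\epsilon e^{-\tilde\lambda(t-T)}$ up to an error that is exponentially small in $c_1$. Since $\tilde\lambda$ is of order $1/c_1$, for large $K_1$ both quantities exceed $2\epsilon$ when $T/2\le t\le T-1$, and both are below $2\epsilon$ when $t\ge T+1$. In particular $|\tmix(\epsilon)-T|\le2$.

The function $\Psi$ is strictly decreasing on $(\frac1{2(1-\alpha)},1)$, and this interval is not empty because $\alpha<1/2$. Choose $K_2<K_2'$ with $\theta_2$ and $\theta_2'$ in it. Next choose $K_3$ large, and finally $K_1$ large. By \eqref{T}, the corresponding times satisfy $T-T'>D+4$. This proves (a). Any integer $t\in[T'+1,T-1]$ with $t\ge T/2$ satisfies (b). \qed

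\medskip
\noindent\textit{Proof of Theorem \ref{thedge}.} Let $\eta$ be a configuration of $G$. On each dimer, $\eta$ differs from at least one of $\mathbf 1$ and $\mathbf 2$, and leaving a constant state of a dimer costs $1$. Thus $U(\mathbf 1,\eta)+U(\mathbf 2,\eta)\ge3$. Since ascents are integers, $\Theta(\mathbf 1,\mathbf 2)\ge2$. The first bound follows from Lemma \ref{ascent}(a).

The graph $G'$ is the union of a path with four vertices and a dimer. On an unweighted path, moving the leftmost disagreeing edge to the left never raises the energy. Hence any configuration reaches, with zero ascent and in at most $7$ flips, a configuration that is constant on each component. Such a configuration is a local minimum.

Do this for two arbitrary initial states. If they now differ on the path, reverse the path from left to right in the first one. If they differ on the dimer, reverse the dimer in the second one. The two resulting paths end at the same configuration, and each has ascent at most $1$ and length at most $11$. The second bound follows from Lemma \ref{ascent}(b). \qed

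\medskip
\noindent\textit{Proof of Theorem \ref{thpair}.} Consider first the disjoint union of the sun and a dimer with coupling $8$. Starting from $\mathbf 1$, reverse the sun along the path of Proposition \ref{sunup}. Starting from $\mathbf 2$, reverse the dimer. The two paths end at the same configuration and both have ascent $8$. By Lemma \ref{ascent}(b),
\[1-\TV{Q_t(\mathbf 1,\cdot)-Q_t(\mathbf 2,\cdot)}\ge ce^{-8\beta}.\]

Let $\sigma$ equal $\zeta$ on the sun and $1$ on the dimer, and let $\tau$ equal $\bar\zeta$ on the sun and $2$ on the dimer. We claim that $\Theta(\sigma,\tau)\ge9$. Any $\eta$ differs on the dimer from one of these two configurations, say from $\sigma$. We now use Proposition \ref{sunlow}. If $\eta\ne\zeta$ on the sun, then $U(\sigma,\eta)\ge8+3$. If $\eta=\zeta$ on the sun, then $U(\tau,\eta)\ge9$. This proves the claim.

By Lemma \ref{ascent}(a), $1-\bar d(t)\le Ce^{-9\beta}$, so \eqref{pair} holds for large $\beta$. Both sides of \eqref{pair} are continuous in the couplings. The inequality therefore persists when the two components are joined by a sufficiently weak edge. \qed

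\section{Relaxation time: proof of the main result}\label{relax}
\textit{Proof of Theorem \ref{thbridge}.} Let $e=uv$. Write $V=V_1\sqcup V_2$ with $u\in V_1$ and $v\in V_2$, in such a way that $e$ is the only edge between $V_1$ and $V_2$. Set $\theta:=\tanh K_e$ and $\chi:=\sigma_u\sigma_v$. The Gibbs measure is $\mu_\theta=(1+\theta\chi)\mu_0$, where $\mu_0$ is the product of the Gibbs measures of the two sides. Let $\|\cdot\|_\theta$, $\mathcal E_\theta$ and $\rho(\theta)$ be the corresponding $L^2$ norm, Dirichlet form and spectral gap.

\textbf{Step 1.} We claim that $\rho(\theta)\le\rho(0)$. At $\theta=0$ the two sides evolve independently. Hence $\rho(0)$ is attained by a function $h$ of the spins on one side, and the minimizers $g_w$ in \eqref{dirichlet} also depend on that side only. The marginal law of each side does not depend on $\theta$. Thus the variance of $h$ does not depend on $\theta$ either, and using the same $g_w$ gives $\mathcal E_\theta(h)\le\mathcal E_0(h)$.

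\textbf{Step 2.} Let $0<\theta<\theta'<1$ and $\xi:=\theta/\theta'$. Decompose every function as $h=h^++h^-$, where $h^+$ is even and $h^-$ is odd under the reversal of all the spins in $V_1$. Set $Sh:=h^++\xi h^-$. This reversal preserves $\mu_0$ and changes the sign of $\chi$. Therefore
\[\mu_\theta(h)=\mu_0(h^+)+\theta\mu_0(\chi h^-),\qquad\|h\|_\theta^2=\|h^+\|_0^2+\|h^-\|_0^2+2\theta\mu_0(\chi h^+h^-).\]
Since $\xi\theta'=\theta$, we obtain
\begin{equation}\label{S}
\mu_{\theta'}(Sh)=\mu_\theta(h),\qquad\|Sh\|_{\theta'}^2=\|h\|_\theta^2-(1-\xi^2)\|h^-\|_0^2 .
\end{equation}

\textbf{Step 3.} Let $h\neq0$ satisfy $\mu_\theta(h)=0$ and $\mathcal E_\theta(h)=\rho(\theta)\|h\|^2_\theta$, and let $g_w$ be the minimizers in \eqref{dirichlet} for $\mathcal E_\theta(h)$. The functions $Sg_w$ and $g_w^-$ do not depend on the spin at $w$. Applying \eqref{S} to $h-g_w$ and summing over $w$ gives
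\[\mathcal E_{\theta'}(Sh)\le\mathcal E_\theta(h)-(1-\xi^2)\sum_w\|h^--g_w^-\|_0^2\le\mathcal E_\theta(h)-(1-\xi^2)\,\mathcal E_0(h^-).\]
Since $h^-$ is odd, $\mu_0(h^-)=0$. By Step 1, $\mathcal E_0(h^-)\ge\rho(0)\|h^-\|_0^2\ge\rho(\theta)\|h^-\|_0^2$. Using \eqref{S} once more,
\[\mathcal E_{\theta'}(Sh)\le\rho(\theta)\big(\|h\|_\theta^2-(1-\xi^2)\|h^-\|_0^2\big)=\rho(\theta)\|Sh\|_{\theta'}^2 .\]
The function $Sh$ is non-zero and has mean zero under $\mu_{\theta'}$. Hence $\rho(\theta')\le\rho(\theta)$. \qed

\appendix
\section{Appendix}\label{app}
\subsection{Additional material for Subsection \ref{fourpath}}
\textit{Proof of Lemma \ref{expansion}.} We use the identities
\[\theta_i=\frac{s_i}{c_i+1},\qquad s_i\theta_i=c_i-1,\qquad\theta_i^2=\frac{c_i-1}{c_i+1}.\]
The Perron eigenvalue of $M$ is at least that of its upper left $2\times2$ block, which is $s_1/\sqrt{w_1w_2}$. Hence $\lambda=O(c_1^{-1})$.

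The rows $i=1$ and $i=4$ of \eqref{eig} give $x_2=(1-\lambda)/\theta_1$ and $x_4=\theta_3x_3/(1-\lambda)$. The row $i=3$ then gives
\[\frac{x_3}{x_2}=\frac{s_2}{(1-\lambda)(c_2+c_3)-(c_3-1)/(1-\lambda)}=\theta_2\Big(1+\lambda\,\frac{c_2+2c_3-1}{c_2+1}+O(\lambda^2)\Big).\]
The row $i=2$ reads $(1-\lambda)(c_1+c_2)=(c_1-1)/(1-\lambda)+s_2x_3/x_2$. Expanding it yields
\[2=\lambda\big[2c_1+c_2-1+\theta_2^2(c_2+2c_3-1)+c_1\lambda\big]+O(\lambda^2).\]
Thus $c_1\lambda=1+O(c_1^{-1})$, and the first formula holds with $R_1=\frac12\big(c_2+\theta_2^2(c_2-1)\big)$. Since $1/\theta_1=1+1/c_1+O(c_1^{-2})$, we also get
\begin{equation}\label{xs}
x_2=1+O(c_1^{-2}),\qquad x_3=\theta_2+O(c_1^{-1}),\qquad x_4=\theta_2\theta_3+O(c_1^{-1}).
\end{equation}

We turn to $A$. By reversibility the vector $(\mu(\sigma_if))_i$ solves the same linear equations as $x$. It therefore equals $\mu(\sigma_1f)\,x$, and consequently
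\[\mu(f^2)=\mu(\sigma_1f)\sum_iw_ix_i^2.\]
By \eqref{xs}, on the event $\{\sigma_1=\sigma_2\}$ we have $\sigma_1f=2c_1+O(1)>0$. The complementary event has probability $O(c_1^{-1})$, and on it $f=O(1)$. Hence $\mu(|f|)=\mu(\sigma_1f)(1+O(c_1^{-2}))$. Since $\max|f|=\sum_iw_ix_i$,
\[A=1+\frac{\sum_iw_ix_i(1-x_i)}{\sum_iw_ix_i^2}+O(c_1^{-2}).\]
The denominator is $2c_1+O(1)$. By \eqref{xs}, the numerator equals
\[(c_2+c_3)\theta_2(1-\theta_2)+s_3\theta_2-(c_3-1)\theta_2^2+O(c_1^{-1}).\]
This gives the second formula with $R_2=\frac12\big(c_2\theta_2(1-\theta_2)+(s_3-c_3)\theta_2+\theta_2^2\big)$. Finally, $R_2$ is bounded uniformly in $K_3$ because $|s_3-c_3|\le1$. \qed

\end{document}
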